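\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newtheorem{parg}[thm]{}

\newcommand{\w}{\widetilde}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ol}{\mathcal{O}}
\newcommand{\N}{\mathcal{N}_1}
\newcommand{\Nu}{\mathcal{N}^1}
\newcommand{\Exc}{\operatorname{Exc}}
\newcommand{\Lo}{\operatorname{Locus}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\Bl}{\operatorname{Bl}}

\title[Fano $4$-folds and blow-ups of points]{A short proof of Casagrande's bound for Fano $4$-folds and blow-ups of points}
\author{Claude}
\date{Autonomous unpublished manuscript}
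\subjclass[2020]{14J45, 14J35, 14E30}

\begin{document}
\begin{abstract}
Casagrande proved that a smooth complex Fano $4$-fold $X$ has Picard number $\rho_X\leq 12$ if it becomes, after flips, the blow-up of a smooth point. We give a short proof, which yields $\rho_X\leq 11$. It rests on the finitely many curves through the point that get flipped, and on a count of anticanonical sections by their initial forms. It needs no classification of Fano $3$-folds or of fixed divisors, and no earlier bound on the Picard number.
\end{abstract}
\maketitle

{\footnotesize\tableofcontents}

\section{Introduction}
\noindent Let $X$ be a smooth complex Fano $4$-fold, with Picard number $\rho_X$. If $X$ is the blow-up of a smooth point, then $\rho_X\leq 3$ \cite{BCW}. Once flips are allowed, larger values occur: the blow-up of $\pr^4$ at eight general points can be flipped to a Fano $4$-fold with $\rho_X=9$ (see Example \ref{ex1}). Casagrande \cite[Th.~1.1]{Cas17} showed that $\rho_X\leq 12$ always holds in this situation. The purpose of this note is to give a short proof of her theorem, in the following slightly stronger form.

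\begin{thm}\label{main}
Let $Y$ be a normal, $\Q$-factorial, projective variety and $p\in Y$ a smooth point. If $\Bl_pY$ is isomorphic in codimension one to a smooth Fano $4$-fold $X$, then $\rho_X\leq 11$.
\end{thm}

The proof in \cite{Cas17} analyses in turn the four types of fixed prime divisors classified in \cite{Cas13}. It also depends on the bound for Fano $4$-folds with an elementary rational contraction of fiber type \cite{Cas13}, on the bounds in terms of the Lefschetz defect \cite{Cas12,Cas13b}, on Hwang's estimate for Picard number one \cite{Hwang}, and on the classification of Fano $3$-folds. Casagrande's theorem later became one of the inputs for the result that Fano $4$-folds with $\rho>12$ are products of surfaces \cite{Cas22,Cas24}. By refining the analysis of \cite{Cas17}, and using her work with Secci \cite{CS}, she has since reached the sharp bound $\rho_X\leq 9$ \cite[Th.~1.3]{Cas25}. Thus what is new in Theorem \ref{main} is the proof, not the number.

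We use none of the results just listed. Apart from standard facts on Mori dream spaces and rational curves, we quote three statements: the description of flips of a Fano $4$-fold (Th.~\ref{SQM}), a consequence of running a MMP for the opposite of a prime divisor (Prop.~\ref{bundles}), and the characterization of the blow-up of a point by its length (Th.~\ref{AO}).

\medskip

Here is the strategy, together with the plan of the paper; section \ref{prel} collects the preliminaries.

The flips from $\Bl_pY$ to $X$ single out finitely many curves through $p$, which we call \emph{special}. In section \ref{special} we show that their classes span a subspace of codimension at most $2$ in $\N(Y)$. On the other hand, fixed prime divisors span a subspace of codimension at most $4$ in $\Nu(Y)$. So when $\rho_Y\geq 7$, some fixed prime divisor $B$ meets a special curve.

After flips $B$ can be contracted, and it is covered by contracted rational curves of anticanonical degree $1$, $2$, or $3$. Curves of degree $1$ never meet a special curve, and in section \ref{two} we exclude degree $2$ when $\rho_X\geq 12$. In the remaining case $B$ is contracted to a smooth point, and we can start again.

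If $\rho_X\geq 12$, we reach in this way a $4$-fold $Z$ with six blown-up points. Each of them imposes $15$ independent conditions on $|-K_Z|$, so that $h^0(Z,-K_Z)\geq 90$. But the special curves constrain the initial forms of anticanonical sections at one of the points, and counting monomials gives $h^0(Z,-K_Z)\leq 81$. The two estimates are in section \ref{sections}, and the conclusion is in section \ref{end}. Section \ref{examples} contains two examples.

\medskip

Several ideas are borrowed from \cite{Cas17}, and are proved again here in the form that we need: contracting points one after the other while keeping track of $h^0(-K)$ \cite[Prop.~3.3 and \S 4.2]{Cas17}, the restrictions on curves of low degree through $p$ \cite[Lemma 3.11]{Cas17}, and the fact that $Y$ may be taken to be Fano \cite[Prop.~4.5]{Cas17}. The construction of divisors covered by lines in Lemma \ref{newlines} is a variant of \cite[Lemma 5.22]{Cas17}, which was developed further in \cite{Cas22}. Bounding the number of sections through their order of vanishing at a point is a classical method.

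\section{Notations and preliminaries}\label{prel}
\noindent All varieties are complex. The {\bf degree} of a curve $C$ in a smooth $4$-fold $W$ is $-K_W\cdot C$. A {\bf line} (respectively, a {\bf conic}) in $W$ is an integral rational curve of degree $1$ (respectively, $2$). We write $\N(W)$ and $\Nu(W)$ for the real vector spaces of one-cycles and of divisors modulo numerical equivalence. For a closed subset $S\subseteq W$, the span of the classes of the curves in $S$ is denoted by $\N(S,W)\subseteq\N(W)$.

\subsection{Mori dream spaces and fixed divisors}
A {\bf SQM} is a birational map between normal, $\Q$-factorial, projective varieties which is an isomorphism in codimension one; we use the same word for its target. A prime divisor $B$ is {\bf fixed} if $h^0(mB)=1$ for all $m>0$.

Smooth Fano varieties are Mori dream spaces \cite[Cor.~1.3.2]{BCHM}. On a Mori dream space nef divisors are semiample, and one can run a MMP for any divisor \cite[Prop.~1.11]{HK}. Its SQM's, and the targets of its elementary contractions of divisorial or fiber type, are again ($\Q$-factorial) Mori dream spaces. Every fixed prime divisor becomes, on some SQM, the exceptional divisor of an elementary divisorial contraction. See \cite[Rem.~2.8 and 2.19]{Cas13} for these facts.

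\begin{lemma}\label{fixed}
In a Mori dream space $W$, the classes of fixed prime divisors span a subspace of $\Nu(W)$ of codimension $c(W)\leq\dim W$.
\end{lemma}
\begin{proof}
We use induction on $\rho_W$, the case of a point being trivial. A MMP for the opposite of an ample divisor shows that, up to a SQM, there is an elementary contraction $g\colon W\to Z$ which is divisorial or of fiber type. Since $g_*\ol_W=\ol_Z$, all components of the pull-back of a fixed prime divisor are fixed. If $g$ is of fiber type, this gives $c(W)\leq c(Z)+1\leq\dim Z+1\leq\dim W$. If $g$ is divisorial, then $\Exc(g)$ is a fixed divisor with class outside $g^*\Nu(Z)$, and $c(W)\leq c(Z)\leq\dim W$.
\end{proof}

The next result is obtained by following $\codim\N(D,X)$ along a MMP for $-D$.

\begin{proposition}[\cite{Cas12}, Prop.~2.5]\label{bundles}
Let $D$ be a prime divisor in a smooth Fano variety $X$. Then $X$ contains at least $\codim\N(D,X)-1$ pairwise disjoint smooth prime divisors $G$ with the following properties: $G\neq D$, $G\cap D\neq\emptyset$, and $G$ is a $\pr^1$-bundle whose fiber $\Gamma$ satisfies $G\cdot\Gamma=-1$ and $[\Gamma]\notin\N(D,X)$.
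\end{proposition}
\noindent By adjunction, $-K_X\cdot\Gamma=1$.

\subsection{SQM's of a Fano $4$-fold}
We say that a variety is {\bf Fano up to flips} if it is a SQM of a smooth Fano $4$-fold. In a smooth $4$-fold, an {\bf exceptional plane} is a surface $L\cong\pr^2$ with normal bundle $\ol(-1)^{\oplus 2}$; it is covered by lines. An {\bf exceptional curve} is a curve $\ell\cong\pr^1$ with normal bundle $\ol(-1)^{\oplus 3}$; it has degree $-1$.

\begin{thm}[\cite{Kaw89} and \cite{Cas13}, Rem.~3.6]\label{SQM}
Let $X$ be a smooth Fano $4$-fold and $X\dashrightarrow W$ a SQM. Then $W$ is smooth, and the map is resolved by morphisms
$$X\stackrel{\alpha}{\longleftarrow}\widehat{X}\stackrel{\beta}{\longrightarrow}W,$$
where $\alpha$ blows up disjoint exceptional planes $L_1,\dotsc,L_r$, $\beta$ blows up disjoint exceptional curves $\ell_1,\dotsc,\ell_r$, and $F_i:=\alpha^{-1}(L_i)=\beta^{-1}(\ell_i)\cong\pr^2\times\pr^1$.
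\end{thm}

\begin{remark}\label{flips}
In this situation we identify $\Nu(X)$ with $\Nu(W)$, and dually $\N(X)$ with $\N(W)$. If $M$ is a divisor on $X$ with transform $M_W$, intersecting with the fibers of $\alpha$ gives $\alpha^*M=\beta^*M_W+\sum_i(M_W\cdot\ell_i)F_i$. Hence every curve $\Gamma\subset\widehat{X}$ satisfies
\begin{equation}\tag{$*$}\label{class}
[\alpha_*\Gamma]=[\beta_*\Gamma]+\sum_i(F_i\cdot\Gamma)[\ell_i].
\end{equation}
We record four consequences.
\begin{enumerate}[(1)]
\item The class of a curve in $L_i$ is a negative multiple of $[\ell_i]$.
\item An irreducible curve in $W$, different from the $\ell_i$'s and meeting their union in $n\geq 0$ points, has degree at least $n+1$, because its transform in $X$ has degree at least $1$. In particular the $\ell_i$'s are the only irreducible curves of degree $\leq 0$, and no line meets them.
\item If $G\subset X$ is a prime divisor with transform $G_W\subset W$, then $\N(G,X)$ and $\N(G_W,W)$ coincide modulo the span of the classes $[\ell_i]$ such that $\ell_i\cap G_W\neq\emptyset$. To see this, apply \eqref{class} to the curves in the transform of $G$ in $\widehat{X}$.
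\item $H^1(W,-K_W)=0$. Indeed $\beta^*(-K_W)-\sum_iF_i=\alpha^*(-K_X)$ has no $H^1$ by Kodaira vanishing on $X$, so $H^1(W,\mathcal{I}_{\ell_1\cup\cdots\cup\ell_r}(-K_W))=0$. Moreover $-K_W$ restricts to $\ol_{\pr^1}(-1)$ on each $\ell_i$, and this has no $H^1$.
\end{enumerate}
\end{remark}

\subsection{Families of rational curves}\label{families}
Let $W$ be a smooth projective $4$-fold. A {\bf family} of rational curves is the closure $V\subset\operatorname{Chow}(W)$ of the image of an irreducible component of the scheme of maps $\pr^1\to W$ which are birational onto their image. Its members are connected cycles with rational components, all of the same class $[V]$ and degree $d$. Their union $\Lo(V)$ is closed and irreducible. For a closed subset $S\subseteq W$, we let $V_S\subseteq V$ be the set of members meeting $S$, and $\Lo(V_S)$ their union. We need the following standard facts, see \cite[II.1.2, II.3.11, II.5.5, and II.4.19]{Kol}.
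\begin{enumerate}[(R1)]
\item We have $\dim V\geq d+1$. If $\Lo(V)=W$, then $d\geq 2$.
\item (Bend and break.) If all members of $V_x$ are integral, then only finitely many of them contain a given point $y\neq x$.
\item If $W$ is Fano, it has finitely many families of lines, and each of them satisfies $\N(\Lo(V_S),W)\subseteq\N(S,W)+\R[V]$ for every $S$.
\end{enumerate}

A prime divisor $T$ in a smooth Fano $4$-fold is {\bf covered by lines} if it is the locus of a family of lines. We denote by $\Lambda_T$ the span of the classes of all families of lines with locus $T$.

\begin{lemma}\label{three}
We have $\dim\Lambda_T\leq 3$.
\end{lemma}
\begin{proof}
This is a well-known argument, compare \cite{ACO}. Let $V^1,\dotsc,V^k$ be families of lines with locus $T$ and with independent classes. Let $S_0$ be a point of $T$, and set $S_j:=\Lo(V^j_{S_{j-1}})\subseteq T$. Every point of $S_{j-1}$ lies on a member of $V^j$, and by (R3) no such member is contained in $S_{j-1}$. Therefore $\dim S_j>\dim S_{j-1}$, and $k\leq\dim T=3$.
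\end{proof}

\subsection{Divisorial contractions}
Let $W$ be Fano up to flips, and $g\colon W\to W'$ an elementary divisorial contraction with exceptional divisor $B$. Since $g$ contracts infinitely many curves, it is $K$-negative by Rem.~\ref{flips}(2). Thus $B$ is covered by contracted rational curves \cite[Th.~1]{Kaw91}. We define the {\bf generic length} $\lambda(g)$ as the least degree of a family of contracted rational curves with locus $B$.

\begin{thm}[\cite{AO}, Th.~1.1 and 5.1]\label{AO}
If an elementary divisorial contraction of a smooth projective $4$-fold contracts only curves of degree $\geq 3$, then it is the blow-up of a point in a smooth $4$-fold.
\end{thm}

\begin{lemma}\label{types}
One of the following holds:
\begin{enumerate}[$(i)$]
\item $\lambda(g)=1$, and every point of $B$ lies on a line;
\item $\lambda(g)=2$, $\dim\N(B,W)\leq 2$, and through every point of $B$ there is either a line, or a complete one-dimensional family of contracted conics;
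\item $W'$ is smooth and $g$ is the blow-up of a point.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $V$ be a family of contracted rational curves with locus $B$ and degree $\lambda:=\lambda(g)$. By (R1), for every $x\in B$ we have
$$\dim V_x\geq\dim V+1-\dim B=\dim V-2\geq\lambda-1.$$
Now let $x\in B$ be very general. By minimality of $\lambda$ all members of $V_x$ are integral, so (R2) gives
$$3\geq\dim g^{-1}(g(x))\geq\dim\Lo(V_x)=\dim V_x+1\geq\dim V-1\geq\lambda.$$
If $\lambda=1$ we have $(i)$. If $\lambda=2$, then $\dim g(B)\leq 1$, hence $\dim\N(B,W)\leq 2$. The components of a non-integral member of $V$ are lines, so we have $(ii)$.

Let $\lambda=3$, so that $\dim V=4$ and $\dim V_x=2$. Let $B^\nu\to B$ be the normalization, and $\Sigma\subset B$ the image of the singular locus of $B^\nu$. Since $\dim\Sigma\leq 1$ and $x\notin\Sigma$, by (R2) not all members of $V_x$ meet $\Sigma$. Hence a general member $C$ of $V$ lifts to a curve $C^\nu$ in the smooth locus of $B^\nu$, not contained in the conductor. The rational curve $C^\nu$ deforms in the $3$-fold $B^\nu$ with at least $-K_{B^\nu}\cdot C^\nu$ parameters, and these deformations give members of $V$. As the conductor is effective, we get
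$$4=\dim V\geq -K_{B^\nu}\cdot C^\nu\geq -(K_W+B)\cdot C=3-B\cdot C.$$
Since $B\cdot C<0$, this forces $B\cdot C=-1$. Then $-K_W\cdot\Gamma=-3B\cdot\Gamma\geq 3$ for every contracted curve $\Gamma$, and Th.~\ref{AO} gives $(iii)$.
\end{proof}

\section{Curves through the blown-up point}\label{special}
\begin{definition}[admissible points and special curves]\label{adm}
Let $Y$ be a normal, $\Q$-factorial, projective $4$-fold. A smooth point $p\in Y$ is {\bf admissible} if $\Bl_pY$ is Fano up to flips. In this case $Y$ is a Mori dream space, and it is smooth by Th.~\ref{SQM}.

Let $f\colon\Bl_pY\to Y$ be the blow-up, $E\cong\pr^3$ its exceptional divisor, and $\ell_1,\dotsc,\ell_s$ the exceptional curves of $\Bl_pY$ that meet $E$. Curves in $E$ have positive degree, so $\ell_i\not\subset E$ and $e_i:=E\cdot\ell_i\geq 1$. We call $C_i:=f(\ell_i)$ the {\bf special curves} of $p$, and we choose a point $q_i\in\ell_i\cap E$ for each $i$.
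\end{definition}

We keep this notation throughout the section, whose goal is the following.

\begin{proposition}\label{span}
If $p\in Y$ is admissible, the classes of its special curves span a subspace of $\N(Y)$ of codimension at most $2$. In particular $s\geq\rho_Y-2$.
\end{proposition}

\begin{lemma}\label{low}
The curve $C_i$ has degree $3e_i-1$, and every other irreducible curve through $p$ has degree at least $4$. No line in $Y$ contains $p$ or meets a special curve.
\end{lemma}
\begin{proof}
This follows from $f^*(-K_Y)=-K_{\Bl_pY}+3E$ and Rem.~\ref{flips}(2). For the last claim, note that a line not containing $p$ lifts to a line in $\Bl_pY$.
\end{proof}

\begin{lemma}\label{target}
The $4$-fold $Y$ is Fano up to flips. Every SQM of $Y$ is an isomorphism around $p$ and its special curves, and takes them to an admissible point and its special curves.
\end{lemma}
\begin{proof}
By Lemma \ref{low} and Rem.~\ref{flips}(2), $Y$ has finitely many irreducible curves of degree $\leq 0$; they have degree $-1$ and avoid $p$. So a $K$-positive extremal ray is small, and its flip is an isomorphism around $p$, which therefore remains admissible. Thus a MMP for $-K_Y$ gives a SQM $Y\dashrightarrow Y_0$ such that $p$ is admissible in $Y_0$ and $-K_{Y_0}$ is nef. Being semiample and non-zero on every curve, $-K_{Y_0}$ is ample.

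Let $Y'$ be any SQM of $Y_0$, for instance $Y$. By Th.~\ref{SQM}, the complement of some exceptional planes in $Y_0$ is isomorphic to the complement of the exceptional curves in $Y'$. The planes are covered by lines, so by Lemma \ref{low} they avoid $p$ and its special curves in $Y_0$. Hence $p$ is admissible in $Y'$. The exceptional curves of $Y'$ lift to exceptional curves of $\Bl_pY'$. Since distinct exceptional curves of $\Bl_pY'$ are disjoint, those of $Y'$ avoid the special curves of $p$ in $Y'$. So the special curves in $Y_0$ and in $Y'$ correspond to each other.
\end{proof}

Let $G$ be an effective divisor on $Y$ with multiplicity $m$ at $p$. Its {\bf initial form} is the term of degree $m$ in a local equation of $G$ at $p$. We regard it as a non-zero form of degree $m$ on $E\cong\pr^3$.

\begin{lemma}\label{initial}
\begin{enumerate}[(1)]
\item The points $q_1,\dotsc,q_s\in\pr^3$ are distinct, no three of them are collinear, and no nine are coplanar.
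\item The initial form of $G$ vanishes at $q_i$ to order at least $me_i-G\cdot C_i$. In particular $G\cdot C_i\geq 0$.
\end{enumerate}
\end{lemma}
\begin{proof}
The points are distinct because the $\ell_i$'s are disjoint. An irreducible curve $\Gamma\subset E$ with $\ol_{\pr^3}(1)\cdot\Gamma=k$ has degree $3k$ in $\Bl_pY$, so it contains at most $3k-1$ of the points by Rem.~\ref{flips}(2). Summing over the components, the same holds for reducible curves. As nine coplanar points lie on a plane cubic, we get (1).

Let $\mu$ be the multiplicity of $\w{G}:=f^*G-mE$ along $\ell_i$. The equation of $\w{G}$ induces a non-zero section of $(\mathcal{I}_{\ell_i}^{\mu}/\mathcal{I}_{\ell_i}^{\mu+1})\otimes\ol(\w{G})$, which is a direct sum of copies of $\ol_{\pr^1}(\mu+\w{G}\cdot\ell_i)$. Therefore
$$m\geq\mult_{q_i}(\w{G}_{|E})\geq\mu\geq-\w{G}\cdot\ell_i=me_i-G\cdot C_i,$$
and (2) follows, because $e_i\geq 1$.
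\end{proof}

\begin{proof}[Proof of Prop.~\ref{span}]
By Lemma \ref{target} we may assume that $Y$ is Fano, so that $\ell_1,\dotsc,\ell_s$ are all the exceptional curves of $W:=\Bl_pY$. Let $X\dashrightarrow W$ be a SQM with $X$ smooth and Fano, $L_1,\dotsc,L_s\subset X$ the planes of Th.~\ref{SQM}, and $D\subset X$ the transform of $E$.

Suppose that the span of $[C_1],\dotsc,[C_s]$ has codimension at least $3$. By Rem.~\ref{flips}(3), its inverse image under $f_*$ contains $\N(D,X)$, so $\codim\N(D,X)\geq 3$. Then Prop.~\ref{bundles} gives two disjoint $\pr^1$-bundles in $X$, which meet $D$ and differ from it. Their transforms in $W$ have no common point outside $\bigcup_i\ell_i$, and $E\cap\bigcup_i\ell_i$ is finite. But two surfaces in $E\cong\pr^3$ always share a curve. So one of the two bundles, say $G$, has transform $G_W$ disjoint from $E$.

\begin{parg}
We claim that $s\geq 1$ and $\dim\N(G_W,W)=1$.

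The surface $G\cap D$ is contained in $\bigcup_iL_i$, so $s\geq 1$ and $G$ contains one of the planes, say $L_1$. Then $L_1\cong\pr^2$ maps onto the base of the $\pr^1$-bundle $G$, and $\dim\N(G,X)\leq 2$.

No $\ell_i$ lies in $G_W$, because $\ell_i$ meets $E$. So if $\ell_i$ meets $G_W$, then $G_W\cdot\ell_i>0$; by Rem.~\ref{flips}(1) this implies $L_i\subset G$ and $[\ell_i]\in\N(G,X)$. Now Rem.~\ref{flips}(3) gives $\N(G_W,W)\subseteq\N(G,X)$. The inclusion is strict, since $E$ is zero on the first space and non-zero on $[\ell_1]\in\N(G,X)$. This proves the claim.
\end{parg}

\begin{parg}
Set $G_Y:=f(G_W)$, so that $\dim\N(G_Y,Y)=1$. Since $s\geq 1$, our assumption implies $\rho_Y\geq 4$, hence $\codim\N(G_Y,Y)\geq 3$. By Prop.~\ref{bundles} there are disjoint prime divisors $G',G''\subset Y$, each meeting $G_Y$ in a surface. The divisor $G''$ is zero on the curves in $G'\cap G_Y$, and therefore on all curves in $G_Y$. This is absurd, because $G''$ cuts a non-zero effective divisor on $G_Y$.\qedhere
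\end{parg}
\end{proof}

\section{Counting anticanonical sections}\label{sections}
\begin{parg}\label{many}
Let $Z$ be a smooth projective $4$-fold, and $p_1,\dotsc,p_k\in Z$ distinct points such that $\Bl_{p_1,\dotsc,p_k}Z$ is Fano up to flips. By repeated use of Lemma \ref{target}, the blow-up of $Z$ at any subset of these points is Fano up to flips as well. In particular each $p_j$ is admissible in $Z$. In this section we estimate $h^0(Z,-K_Z)$ from both sides.
\end{parg}

\begin{proposition}\label{count}
In the setting of \ref{many}, we have the following.
\begin{enumerate}[(1)]
\item $h^0(Z,-K_Z)\geq 15k$.
\item Suppose that an exceptional curve $\ell\subset\Bl_{p_1,p_2}Z$ meets both exceptional divisors $E_1$ and $E_2$, and that each of $p_1$ and $p_2$ has at least three special curves in $Z$. Then $h^0(Z,-K_Z)\leq 81$.
\end{enumerate}
\end{proposition}
\begin{proof}
The anticanonical sheaf of $\Bl_{p_1,\dotsc,p_k}Z$ has direct image $\mathfrak{m}_{p_1}^3\cdots\mathfrak{m}_{p_k}^3(-K_Z)$, and this has no $H^1$ by Rem.~\ref{flips}(4). So $H^0(Z,-K_Z)$ surjects onto $\bigoplus_j\ol_Z/\mathfrak{m}_{p_j}^3$, which has dimension $15k$. This gives (1).

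For (2), set $a:=E_1\cdot\ell$ and $b:=E_2\cdot\ell$; by symmetry we may assume $a\geq b\geq 1$. Let $G\in|-K_Z|$ have multiplicity $m$ at $p_1$. Its transform $G'$ in $Z':=\Bl_{p_1}Z$ belongs to $|-K_{Z'}-(m-3)E_1|$, and the image $C\subset Z'$ of $\ell$ is a special curve of $p_2\in Z'$. Lemmas \ref{initial}(2) and \ref{low} give
$$0\leq G'\cdot C=3b-1-(m-3)a<(6-m)a,$$
so $m\leq 5$.

Now take three special curves $C_1,C_2,C_3$ of $p_1\in Z$, with the notation of Def.~\ref{adm}. By Lemma \ref{initial}(1) there are local coordinates $x_1,\dotsc,x_4$ at $p_1$ for which $q_1,q_2,q_3$ are the first three coordinate points of $\pr^3$. If $m\geq 3$, by Lemma \ref{initial}(2) the initial form of $G$ vanishes at $q_i$ to order at least
$$me_i-(3e_i-1)=(m-3)e_i+1\geq m-2.$$
In other words, it has degree at most $2$ in each of $x_1,x_2,x_3$; this also holds when $m\leq 2$. Let us filter $H^0(Z,-K_Z)$ by the order of vanishing at $p_1$. The associated graded space embeds in the span of the monomials $x_1^tx_2^ux_3^vx_4^w$ with $t,u,v\leq 2$ and $t+u+v+w\leq 5$. Their number is
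\[\sum_{0\leq t,u,v\leq 2}(6-t-u-v)=27\cdot 3=81.\qedhere\]
\end{proof}

\section{Contractions of generic length $2$}\label{two}
\noindent This section deals with case $(ii)$ of Lemma \ref{types}.

\begin{proposition}\label{notwo}
Suppose that $W$ has an admissible point, and an elementary divisorial contraction $g$ with $\lambda(g)=2$. Then $\rho_W\leq 10$.
\end{proposition}

The reason is that such a contraction produces many divisors covered by lines, while an admissible point leaves room for very few.

\begin{lemma}\label{few}
Let $Y$ be a smooth Fano $4$-fold with an admissible point $p$, and $\rho_Y\geq 11$. Then at most two prime divisors of $Y$ are covered by lines.
\end{lemma}
\begin{proof}
A divisor covered by lines is disjoint from the special curves $C_1,\dotsc,C_s$, by Lemma \ref{low}. If there are three such divisors, their classes are linearly dependent by Prop.~\ref{span}. Separating the positive and negative terms of an integral relation, we get two distinct, linearly equivalent, effective divisors which are zero on every $C_i$. The pencil that they span has a member $G$ with multiplicity $m\geq 1$ at $p$, and $G\cdot C_i=0$ for all $i$.

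By Lemma \ref{initial}(2), the initial form of $G$ vanishes to order $m$ at every $q_i$. We have $s\geq\rho_Y-2\geq 9$, so by Lemma \ref{initial}(1) four of the $q_i$'s can be taken as the coordinate points of $\pr^3$. Then the initial form, which has degree $m\geq 1$, involves none of the four coordinates, a contradiction.
\end{proof}

\begin{lemma}\label{newlines}
Let $Y$ be a smooth Fano $4$-fold, $Y\dashrightarrow W$ a SQM, and $g$ an elementary divisorial contraction of $W$ with $\lambda(g)=2$. Let $B\subset Y$ be the transform of $\Exc(g)$, and $\gamma$ the class of a conic contracted by $g$.

If $\ell\subset W$ is an exceptional curve meeting $\Exc(g)$, then $\gamma+[\ell]\in\N(B,Y)\cap\Lambda_T$ for some prime divisor $T\subset Y$ covered by lines.
\end{lemma}
\begin{proof}
Let $x\in\ell\cap\Exc(g)$. No line contains $x$, by Rem.~\ref{flips}(2). So Lemma \ref{types} gives an irreducible one-dimensional family of contracted conics through $x$. They sweep out an irreducible surface $S_W$ in a fiber of $g$; let $S\subset B$ be its transform.

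These conics meet $\ell$, and their transforms in $Y$ have positive degree. By \eqref{class}, the transforms must be lines of class $\gamma+[\ell]$. In particular $\gamma+[\ell]\in\N(B,Y)$. By (R3), infinitely many of these lines belong to one family $V$, and by (R1) we have $S\subseteq\Lo(V)\subsetneq Y$. It remains to show that $\Lo(V)\neq S$.

Suppose that $\Lo(V)=S$. As $\dim V\geq 2$, a point $y\in S$ lies on infinitely many members of $V$, so $S=\Lo(V_y)$. By (R3), the class of any curve in $S$ is a positive multiple of $\gamma+[\ell]$, which is the class of an effective cycle on $W$. By Rem.~\ref{flips}(1), $S$ then meets the indeterminacy locus of $Y\dashrightarrow W$ in a finite set. A general hyperplane section of $S$ avoids this set, so it has the same class as its image in $S_W$, which is contracted by $g$. Thus $g_*(\gamma+[\ell])=0$, and $g$ contracts $\ell$. This is impossible, since $g$ is $K$-negative.
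\end{proof}

\begin{proof}[Proof of Prop.~\ref{notwo}]
Suppose that $\rho_W\geq 11$. By Lemma \ref{target}, $W$ is a SQM of a smooth Fano $4$-fold $Y$ with an admissible point. Let $T_1,\dotsc,T_n\subset Y$ be the prime divisors covered by lines; we have $0\leq n\leq 2$ by Lemma \ref{few}. We take $B$ and $\gamma$ as in Lemma \ref{newlines}, and set $N:=\N(B,Y)$.

The space $\N(\Exc(g),W)$ contains $\gamma$ and has dimension at most $2$. By Rem.~\ref{flips}(3), $N$ is contained in the span of this space and of the classes $\gamma+[\ell]$, where $\ell$ runs over the exceptional curves meeting $\Exc(g)$. So Lemma \ref{newlines} yields
$$\dim N\leq 2+\sum_{j=1}^n\dim(N\cap\Lambda_{T_j}).$$
On the other hand, the $\pr^1$-bundles that Prop.~\ref{bundles} associates with $B$ are covered by lines whose class is not in $N$. Hence
$$\codim N\leq 1+\#\{j\,|\,\Lambda_{T_j}\not\subseteq N\}.$$
Adding the two inequalities and using Lemma \ref{three}, we get $\rho_W=\rho_Y\leq 3+\sum_j\dim\Lambda_{T_j}\leq 9$, a contradiction.
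\end{proof}

\section{Proof of Theorem \ref{main}}\label{end}
\noindent Suppose that $\rho_X\geq 12$. For $k=1,\dotsc,6$ we construct a smooth projective $4$-fold $Z_k$ and distinct points $p_1,\dotsc,p_k\in Z_k$ such that $\Bl_{p_1,\dotsc,p_k}Z_k$ is a SQM of $X$. The point $p\in Y$ is admissible by assumption, and we start with $Z_1:=Y$ and $p_1:=p$.

\begin{parg}
Let $Z_k$ be given, with $k\leq 5$. We first choose a divisor to contract.

Since $\rho_{Z_k}=\rho_X-k\geq 7$, the fixed prime divisors span a subspace of $\Nu(Z_k)$ of dimension at least $3$, by Lemma \ref{fixed}. The classes which are zero on all special curves of $p_1\in Z_k$ form a subspace of dimension at most $2$, by Prop.~\ref{span}. So some fixed prime divisor $B\subset Z_k$ meets a special curve $C$ of $p_1$.

By \ref{many} and Lemma \ref{target}, every SQM of $Z_k$ is an isomorphism around $p_1,\dotsc,p_k$ and $C$. Therefore we may assume that $B$ is the exceptional divisor of an elementary divisorial contraction $g\colon Z_k\to Z_{k+1}$.
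\end{parg}

\begin{parg}\label{step}
We show that $g$ is the blow-up of a new smooth point.

No line meets $C$ by Lemma \ref{low}, so we are not in case $(i)$ of Lemma \ref{types}. In the other two cases, every point of $B$ lies on a line or on infinitely many irreducible curves of degree at most $3$. By Lemma \ref{low} again, $B$ contains none of the points $p_j$.

Hence $g$ induces an elementary divisorial contraction of $W:=\Bl_{p_2,\dotsc,p_k}Z_k$, with the same generic length. The point $p_1\in W$ is admissible and $\rho_W=\rho_X-1\geq 11$, so $\lambda(g)\neq 2$ by Prop.~\ref{notwo}. We conclude that $Z_{k+1}$ is smooth, and that $g$ is the blow-up of a point $p_{k+1}$ distinct from the images of $p_1,\dotsc,p_k$, for which we keep the same names. This completes the construction.

Note that the transform of $C$ in $\Bl_{p_1}Z_k=\Bl_{p_1,p_{k+1}}Z_{k+1}$ is an exceptional curve meeting both exceptional divisors.
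\end{parg}

\begin{parg}
Finally consider $Z:=Z_6$. We have $\rho_Z\geq 6$, so each of $p_1$ and $p_6$ has at least four special curves in $Z$, by Prop.~\ref{span}. We apply Prop.~\ref{count}(1) to the six points, and Prop.~\ref{count}(2) to $p_1$ and $p_6$, using the last sentence of \ref{step}. This gives
$$90\leq h^0(Z,-K_Z)\leq 81,$$
a contradiction. Therefore $\rho_X\leq 11$.\qed
\end{parg}

\section{Examples}\label{examples}
\begin{example}\label{ex1}
The blow-up of $\pr^4$ at $r\leq 8$ general points is Fano up to flips, by results of Bauer and Mukai; see \cite[Ex.~6.1]{Cas17}. The straight line through any two of the points becomes an exceptional curve. For $r=8$ one gets $X$ as in Th.~\ref{main} with $\rho_X=9$.

Now let $Z$ be the blow-up of $\pr^4$ at three general points, and let $p_1,p_2\in Z$ be general. The straight lines joining $p_j$ to the three points give three special curves of $p_j$, and the one through $p_1$ and $p_2$ gives a curve $\ell$ as in Prop.~\ref{count}(2). Here $h^0(Z,-K_Z)=126-3\cdot 15=81$, so the bound in that proposition is attained.
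\end{example}

\begin{example}
Let $Y$ be the blow-up of $\pr^4$ along a plane, and $p\in Y$ a point outside the exceptional divisor. Then $\Bl_pY$ is Fano \cite{BCW}, so $p$ is admissible and has no special curves. As $\rho_Y=2$, the bound in Prop.~\ref{span} is attained too.
\end{example}

\begin{thebibliography}{BCHM10}

\bibitem[ACO04]{ACO} M.~Andreatta, E.~Chierici, and G.~Occhetta, \emph{Generalized Mukai conjecture for special Fano varieties}, Cent. Eur. J. Math. \textbf{2} (2004), 272--293.

\bibitem[AO02]{AO} M.~Andreatta and G.~Occhetta, \emph{Special rays in the Mori cone of a projective variety}, Nagoya Math. J. \textbf{168} (2002), 127--137.

\bibitem[BCHM10]{BCHM} C.~Birkar, P.~Cascini, C.~D. Hacon, and J.~McKernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. \textbf{23} (2010), 405--468.

\bibitem[BCW02]{BCW} L.~Bonavero, F.~Campana, and J.~A. Wi\'sniewski, \emph{Vari\'et\'es complexes dont l'\'eclat\'ee en un point est de Fano}, C. R. Math. Acad. Sci. Paris \textbf{334} (2002), 463--468.

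\bibitem[Cas12]{Cas12} C.~Casagrande, \emph{On the Picard number of divisors in Fano manifolds}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{45} (2012), 363--403.

\bibitem[Cas13a]{Cas13} C.~Casagrande, \emph{On the birational geometry of Fano 4-folds}, Math. Ann. \textbf{355} (2013), 585--628.

\bibitem[Cas13b]{Cas13b} C.~Casagrande, \emph{Numerical invariants of Fano 4-folds}, Math. Nachr. \textbf{286} (2013), 1107--1113.

\bibitem[Cas17]{Cas17} C.~Casagrande, \emph{Fano 4-folds, flips, and blow-ups of points}, J. Algebra \textbf{483} (2017), 362--414; arXiv:1511.01738.

\bibitem[Cas22]{Cas22} C.~Casagrande, \emph{Fano 4-folds with a small contraction}, Adv. Math. \textbf{405} (2022), 108492.

\bibitem[Cas24]{Cas24} C.~Casagrande, \emph{Fano 4-folds with $b_2>12$ are products of surfaces}, Invent. Math. \textbf{236} (2024), 1--16.

\bibitem[Cas25]{Cas25} C.~Casagrande, \emph{Towards the classification of Fano 4-folds with $b_2\geq 7$}, arXiv:2508.21207.

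\bibitem[CS24]{CS} C.~Casagrande and S.~A. Secci, \emph{Classifying Fano 4-folds with a rational fibration onto a 3-fold}, arXiv:2408.10337.

\bibitem[HK00]{HK} Y.~Hu and S.~Keel, \emph{Mori dream spaces and GIT}, Michigan Math. J. \textbf{48} (2000), 331--348.

\bibitem[Hwa03]{Hwang} J.-M. Hwang, \emph{On the degrees of Fano four-folds of Picard number 1}, J. Reine Angew. Math. \textbf{556} (2003), 225--235.

\bibitem[Kaw89]{Kaw89} Y.~Kawamata, \emph{Small contractions of four dimensional algebraic manifolds}, Math. Ann. \textbf{284} (1989), 595--600.

\bibitem[Kaw91]{Kaw91} Y.~Kawamata, \emph{On the length of an extremal rational curve}, Invent. Math. \textbf{105} (1991), 609--611.

\bibitem[Kol96]{Kol} J.~Koll\'ar, \emph{Rational curves on algebraic varieties}, Ergeb. Math. Grenzgeb. (3), vol.~32, Springer, 1996.

\end{thebibliography}
\end{document}
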